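\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\ot{\otimes}
\def\cR{\mathcal R}
\def\Sn{\mathfrak S_n}
\def\ee{\mathbf e}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}

\begin{document}

\begin{center}
{\Large\bf On the degenerate spectrum of transfer matrices.\\[2mm]
Counterexamples to perfect integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\footnotesize{\bf Abstract.}
The perfect integrability conjecture predicts that transfer matrices with a regular twist have one-dimensional joint eigenspaces in every finite-dimensional irreducible module of a quantum loop algebra or a Yangian. We disprove it for $\mathfrak{sl}_6$ and for all types of rank at least six, twisted types included. We construct irreducible modules $V_\lambda$, labeled by partitions, which for every twist have joint eigenspaces of dimension at least the Kostka numbers $K_{\lambda\mu}$. Equality holds for generic twists. The proof uses the Gaussian decomposition of the R-matrix and the embedding of a current algebra of smaller rank.}

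\tableofcontents

\section{Introduction}

The transfer matrices of a quantum loop algebra or a Yangian generate a commutative algebra, called the Bethe algebra. It depends on a twist, which fixes the boundary conditions of the spin chain. For a regular twist it is a maximal commutative subalgebra of the Yangian \cite{NO,IR}. The form of its eigenvalues in an irreducible module of an untwisted quantum loop algebra is also known \cite{FR,FH}. A basic question is whether these eigenvalues determine the eigenvectors.

For Gaudin models the answer is positive in all types \cite{FFR,Ryb,Lu}; for recent results on infinite-dimensional modules see \cite{CCL}. For spin chains of type $A$ it is positive for products of vector representations \cite{MTV1,MTV2,CLV} and for generic products of evaluation modules \cite{RV}. The separation of variables of Maillet and Niccoli \cite{MN} starts from an equivalent property, the existence of a cyclic covector.

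In 2020, K.~Lu \cite{Lu} put the general expectation in a precise form. A module over a commutative algebra is \emph{perfectly integrable} if it is cyclic and the image of the algebra is Frobenius. All joint eigenspaces are then one-dimensional. Lu conjectured that every finite-dimensional irreducible module is perfectly integrable when the twist is regular. For periodic boundary conditions he conjectured the same for the space of singular vectors.

We show that the conjecture is false. Suppose that the finite Dynkin diagram contains $A_{2k-1}$. To every partition $\lambda$ with at most $k$ parts we attach an explicit irreducible module $V_\lambda$. Theorem~\ref{main} says that, for $|\mu|=|\lambda|$ and for every twist, the eigenvalue of the highest vector of $V_\mu$ has at least $K_{\lambda\mu}$ independent eigenvectors in $V_\lambda$. Already for $k=3$ these numbers are unbounded. Theorem~\ref{yang} gives the same result for Yangians and disproves the periodic version as well. This failure differs from the one found in \cite{MV}, where the Bethe equations of a Gaudin model have too few solutions but the Bethe algebra still separates the states.

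Two of our tools are analogs of the Gaussian decomposition of Ding and Frenkel \cite{DF} and the rank reduction of \cite{JLM}, which Liashyk and Pakuliak \cite{LP} carried out for $U_q(D^{(2)}_n)$. There, relations are found in an algebra of small rank and are then transported along an embedding. Here an embedding reduces the representation theory to type $A_{2k-1}$. The diagonal Gaussian factor controls both the poles of the R-matrix and the transfer matrices at an extreme twist.

The degeneracy has a simple source. We find a module $B$ whose R-matrix at coinciding spectral parameters is regular, but is not the permutation of the factors. It therefore gives a nontrivial action of the symmetric group on $B^{\ot n}$. Together with the twisted cyclic shift, this action generates an affine symmetric group commuting with the transfer matrices.

Several ingredients have earlier sources. Irreducible modules with reducible tensor square were discovered by Leclerc \cite{Lec}, and for $k=2$ our $B$ is a form of his example \cite{HL,LM}. Brito and Chari \cite{BC} found such modules inside products of Kirillov--Reshetikhin type modules with their duals. Proposition~\ref{SW} is an analog of the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM} for affine KLR algebras. Plane partitions with a forbidden box appear in \cite{FJMM}. The vectors $\xi_w$ of section~\ref{sym} are instances of Hernandez's algebraic stable maps \cite{H3}, and the operators $\Theta_a$ of section~\ref{proof} go back to Yang \cite{Yang}.

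Section~\ref{alg} collects the published facts that we use. The modules $V_\lambda$ and the main theorem are presented in section~\ref{mod}. The symmetric group action is constructed in section~\ref{sym}, and the theorem is proved in section~\ref{proof}. Section~\ref{ex} treats small ranks and Yangians. A combinatorial lemma is proved in appendix~\ref{ApA}.

\section{Algebra $U$ and its transfer matrices}\label{alg}

Let $U$ be an untwisted or twisted quantum loop algebra whose deformation parameter is not a root of unity. Let $I$ be its finite Dynkin diagram. The algebra is generated by the modes $x^\pm_{i,r}$ of the currents and by the Cartan currents $\psi_i^\pm(u)$, $i\in I$. The latter generate a commutative subalgebra $U^0$, and $U=U^-U^0U^+$. Write $U_\beta$ for the component of weight $\beta$. The Drinfeld--Jimbo coproduct is triangular \cite{D1,D2,Wang}:
\begin{equation}\label{cop}
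\begin{aligned}
\Delta\psi_i^\pm(u)&\equiv\psi_i^\pm(u)\ot\psi_i^\pm(u)&&\text{modulo }\textstyle\sum_{\beta>0}U_{-\beta}\ot U_\beta,\\
\Delta x^+_{i,r}&\equiv x^+_{i,r}\ot1&&\text{modulo }\textstyle\sum_{\beta>0}U\ot U_\beta,\\
\Delta x^-_{i,r}&\equiv 1\ot x^-_{i,r}&&\text{modulo }\textstyle\sum_{\beta>0}U_{-\beta}\ot U.
\end{aligned}
\end{equation}

All modules are finite-dimensional and of type 1, and $V(z)$ is the spectral shift of $V$. The generalized eigenspaces of $U^0$ are denoted by $V_m$. Their labels $m$ are called \emph{$\ell$-weights}. On $V_m$ the eigenvalues of $\psi_i^\pm(u)$ are the two expansions of a rational function $\Psi^m_i(u)$. The $q$-character $\chi_q(V)=\sum\dim V_m\cdot m$ is multiplicative and determines the composition factors of $V$ \cite{FR,H2}. A \emph{highest vector} is an eigenvector of $U^0$ killed by all $x^+_{i,r}$. The irreducible module of highest $\ell$-weight $m$ is $L(m)$.

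\subsection{Embedding of $U_q(A^{(1)}_{2k-1})$}

Fix $k\ge2$ and a subdiagram $J\subset I$ of type $A_{2k-1}$. Label its nodes by $-k+1,\dots,k-1$. The currents with labels in $J$ satisfy the relations of $U_q(A^{(1)}_{2k-1})$, where $q$ is a power of the deformation parameter of $U$ \cite{D3}. We denote this algebra by $U_J$ and its irreducible modules by $L_J(m)$. We do not assume that the map $U_J\to U$ respects coproducts.

For $D_n^{(2)}$ these currents are series in the square of the spectral parameter \cite{LP}. In that case a spectral shift by $z$ acts on $U_J$ as a shift by $z^2$. This replacement affects none of the arguments, and we suppress it.

For $i\in J$ and $s\in\ZZ$, let $Y_{i,s}$ be the $\ell$-weight with $\Psi_i(u)=q(1-q^{s-1}u)/(1-q^{s+1}u)$ and with all other components equal to 1. The simple $\ell$-root $A_{i,s}$ of $U$ restricts to $U_J$ as
\begin{equation}\label{A}
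Y_{i,s-1}Y_{i,s+1}Y_{i-1,s}^{-1}Y_{i+1,s}^{-1},\qquad Y_{\pm k,s}=1.
\end{equation}
These restrictions are algebraically independent. If $u_{i,s}$ is the exponent of $Y_{i,s}$ in $m$, then for $p=(i,s)$
\begin{equation}\label{ord}
o_p(m)=u_{i,s-1}-u_{i,s+1}
\end{equation}
is the order of the pole of $\Psi_i^m$ at $q^{-s}$.

The exchange relations of the currents have the following consequence \cite{You}.
\begin{itemize}
\item \emph{Transitions.} The operator $x^\pm_{i,r}$ changes $\ell$-weights only by simple $\ell$-roots of the node $i$. Its component $V_m\to V_{mA_{i,s}^{\pm1}}$ is $q^{sr}$ times a polynomial in $r$. This polynomial is constant if both spaces are lines.
\end{itemize}

If $V$ has highest weight $\nu$, its \emph{top layer} $V^J$ is the sum of the weight spaces of weights in $\nu-\sum_{j\in J}\ZZ_{\ge0}\alpha_j$. It is stable under $U_J$ and $U^0$, and it is killed by $x^+_{i,r}$ for $i\notin J$. If $V$ is generated by a highest vector $v$, the triangular decomposition gives $V^J=U_Jv$. Hence
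\begin{equation}\label{layer}
L(m)^J=L_J(m).
\end{equation}
The $\ell$-weights of this layer differ from $m$ by simple $\ell$-roots with nodes in $J$. They are thus determined by their restrictions to $U_J$, and we use the same notation for both.

\subsection{Gaussian decomposition}

The universal R-matrix $\cR(z)$ is a power series in $z$. It intertwines $\Delta$ with $\Delta^{\rm op}$ and satisfies $({\rm id}\ot\Delta)\cR=\cR_{13}\cR_{12}$. We need three further properties.
\begin{itemize}
\item \emph{Factorization} \cite{D1,D2}; see also \cite{Zh}. One has
\begin{equation}\label{gauss}
\cR(z)=\cR^+(z)\,\cR^0(z)\,\cR^-(z),\qquad
\cR^\pm(z)\in1+\prod_{\beta>0}(U_{\pm\beta}\ot U_{\mp\beta})[[z]].
\end{equation}
\item \emph{Diagonal factor.} The factor $\cR^0(z)$ is the exponential of the canonical element of the Cartan modes \cite{D1,D2}. It preserves $W_m\ot V_{m'}$ and has a single eigenvalue $\gamma(m,m';z)$ there. This eigenvalue is multiplicative in $m$ and in $m'$, and
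\begin{equation}\label{gam}
\gamma(A_{i,s},m;z)=\Psi^m_i(q^{-s}z^{-1}),\qquad
\gamma(m,A_{i,s};z)=\Psi^m_i(q^{-s}z)^{-1}.
\end{equation}
\item \emph{Rationality} \cite{AK,KKKO}. Let $V=L(m)$ and let $P$ be the flip of $V\ot V$. Then $\check R(z)=\gamma(m,m;z)^{-1}P\cR(z)$ is rational in $z$, and $\check R(z_1/z_2)$ is an intertwiner $V(z_1)\ot V(z_2)\to V(z_2)\ot V(z_1)$. It satisfies the Yang--Baxter equation and $\check R(z^{-1})\check R(z)=1$.
\end{itemize}

\subsection{Transfer matrices}

A \emph{twist} is a point $\zeta\in(\CC^\times)^I$. Put $\zeta^\beta=\prod\zeta_i^{\beta_i}$ for $\beta=\sum\beta_i\alpha_i$. For an irreducible module $W$ of lowest weight $\nu$, let $Z_W$ act by $\zeta^\beta$ on the vectors of weight $\nu+\beta$. The transfer matrices
\[
T_W(u|\zeta)=\tr_W\big(Z_W\,\cR(u)\big)
\]
commute with each other and preserve weights. Their coefficients in $u$ are polynomials in $\zeta$ and generate the Bethe algebra. Set
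\[
\Lambda^m_W(u|\zeta)=\sum_{m'}\tr\big(Z_W|_{W_{m'}}\big)\,\gamma(m',m;u).
\]

\begin{lemma}\label{T}
{\rm(i)} A highest vector of $\ell$-weight $m$ is an eigenvector of $T_W(u|\zeta)$ with eigenvalue $\Lambda^m_W(u|\zeta)$.

{\rm(ii)} The operator $T_W(u|0)$ preserves $V_m$ and has the single eigenvalue $\Lambda^m_W(u|0)$ there. If $m'/m$ is a nontrivial monomial in the $A_{i,s}^{\pm1}$, then $\Lambda_W^{m'}(u|0)\ne\Lambda_W^m(u|0)$ for some $W$.

{\rm(iii)} Let $V$ have highest weight $\nu$, and let $D$ act by $\zeta^\beta$ on its vectors of weight $\nu-\beta$. The transfer matrices on $V^{\ot n}$ commute with
\begin{equation}\label{rho}
\varrho(v_1\ot\dots\ot v_n)=v_2\ot\dots\ot v_n\ot Dv_1.
\end{equation}
\end{lemma}

\begin{proof}
(i) The factor $\cR^-$ acts trivially on a highest vector. The nonconstant components of $\cR^+$ change the weight in $W$ and do not contribute to the trace.

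(ii) At $\zeta=0$ the operator $Z_W$ is the projector onto the lowest line of $W$. By \eqref{gauss}, only $\cR^0$ contributes to the corresponding matrix entry. This proves the first claim. Let $m'/m=\prod A_{i,s}^{g(i,s)}$ with $g(j,\cdot)\ne0$. Take the shifted fundamental module $W$ of lowest $\ell$-weight $Y_{j,0}^{-1}$. By \eqref{gam} the ratio of the two eigenvalues is
\[
\prod_s\Big(q\,\frac{1-q^{-s-1}u}{1-q^{-s+1}u}\Big)^{g(j,s)}.
\]
The largest $s$ with $g(j,s)\ne0$ gives a zero or a pole which does not cancel.

(iii) Let $\mathrm L_a$ be $\cR(u)$ acting in $W$ and in the $a$-th factor. Weight conservation gives $D_1\mathrm L_1D_1^{-1}=Z_W\mathrm L_1Z_W^{-1}$. The entries of $\mathrm L_1$ commute with those of the other $\mathrm L_a$, so
\[
D_1\tr_W(Z_W\mathrm L_n\cdots\mathrm L_1)D_1^{-1}=\tr_W(Z_W\mathrm L_1\mathrm L_n\cdots\mathrm L_2).
\]
The right side is the transfer matrix for the order $2,\dots,n,1$ of the factors.
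\end{proof}

\section{Modules $V_\lambda$}\label{mod}

The points $p=(i,s)\in\ZZ^2$ with $i+s$ even form a triangular lattice. It is spanned by
\[
\ee_1=(1,1),\qquad\ee_2=(-1,1),\qquad\ee_3=(0,-2),\qquad\ee_1+\ee_2+\ee_3=0.
\]
The level sets of $\|p\|=\max\big(|i|,(|i|+|s|)/2\big)$ are concentric hexagons. For a finitely supported integer function $h$ on the strip $|i|<k$ we write $A^h=\prod_pA_p^{h(p)}$, and we extend $h$ by zero outside the strip. Let $\eta_x$ be the indicator function of $\{\|p\|<x\}$. Define
\begin{equation}\label{mx}
F=\prod_{x=1}^kY_{0,2x-1}Y_{0,1-2x},\qquad m_x=FA^{-\eta_x}\quad(1\le x\le k).
\end{equation}
For $\mu\in\ZZ_{\ge0}^k$ with $|\mu|=n$ put $m^\mu=\prod m_x^{\mu_x}$. By \eqref{A}, the exponent of $Y_{i,s}$ in $A^{-h}$ is
\begin{equation}\label{expo}
h(i-1,s)+h(i+1,s)-h(i,s-1)-h(i,s+1).
\end{equation}
It follows that the restriction of $m^\mu$ to $U_J$ is
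\begin{equation}\label{mmu}
\prod_{x=1}^k\big(Y_{0,2x-1}Y_{0,1-2x}\big)^{n-\mu_x}\
\prod_{i=1}^{k-1}\ \prod_{\substack{|s|<i\\ i+s\ \rm odd}}\big(Y_{i,s}Y_{-i,s}\big)^{\mu_i-\mu_{i+1}}.
\end{equation}
The exponents at the nodes outside $J$ are nonnegative. Hence $m^\mu$ is dominant exactly when $\mu$ is a partition. For a partition $\lambda$ with at most $k$ parts we set
\[
V_\lambda=L(m^\lambda).
\]

\subsection{The degeneracy theorem}

The Kostka number $K_{\lambda\mu}$ is the multiplicity of the weight $\mu$ in the irreducible $\mathfrak{gl}_k$-module of highest weight $\lambda$.

\begin{thm}\label{main}
Let $\lambda,\mu$ be partitions of $n$ with at most $k$ parts, and let $\nu$ be the highest weight of $V_\mu$. For every twist $\zeta$, the vectors $\xi\in V_\lambda$ of weight $\nu$ such that
\[
T_W(u|\zeta)\,\xi=\Lambda^{m^\mu}_W(u|\zeta)\,\xi\qquad\text{for all }W
\]
form a space of dimension at least $K_{\lambda\mu}$. For $\zeta$ in a dense Zariski open set, this space has dimension $K_{\lambda\mu}$ and coincides with the generalized eigenspace in weight $\nu$.
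\end{thm}

\begin{cor}\label{cor}
Let $I$ contain $A_5$, and take $k=3$ and $r\ge1$. For every twist, the Bethe algebra has a joint eigenspace of dimension at least $r+1$ in $V_{(2r,r,0)}$. This module has neither a cyclic vector nor a cyclic covector.
\end{cor}

\begin{proof}
For $\mu=(r,r,r)$ the Kostka number is $r+1$. For generic $\zeta$ the eigenspace is a direct summand on which the Bethe algebra acts by scalars. This excludes cyclic vectors and covectors. Their existence is an open condition on $\zeta$, so they exist for no $\zeta$.
\end{proof}

Every connected finite Dynkin diagram with at least six nodes contains $A_5$. In particular, the corollary applies to $U_q(D^{(2)}_n)$ for $n\ge7$.

\subsection{Plane partitions}\label{pp}

A \emph{plane partition} is a lower ideal $\pi$ of the poset $\{0,\dots,k-1\}^3$. We say that the box $(c_1,c_2,c_3)$ lies over the point $\sum c_a\ee_a$. Let $h_\pi(p)$ be the number of boxes of $\pi$ over $p$. This function determines $\pi$ and vanishes for $\|p\|\ge k$. We use two facts about $U_J$-modules.
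\begin{itemize}
\item \emph{Rectangular characters.} The tableau formula \cite{FM2} for the Kirillov--Reshetikhin module of square shape reads
\begin{equation}\label{KR}
\chi_q\big(L_J(F_-)\big)=F_-\sum_\pi A^{-h_\pi},\qquad F_-=Y_{0,-1}Y_{0,-3}\cdots Y_{0,1-2k}.
\end{equation}
\item \emph{Reflection} \cite{FM1,H1}. Let $\bar m$ be obtained from $m$ by $Y_{i,s}\mapsto Y_{-i,-s}$. Then the ring automorphism $Y_{i,s}\mapsto Y_{i,2k-s}^{-1}$ takes $\chi_q(L_J(m))$ to $\chi_q(L_J(\bar m))$. It describes the twist by the Cartan involution followed by a spectral shift.
\end{itemize}

Put $\tilde B=L(m_1)$ and $B=\tilde B^J=L_J(m_1)$. We call an $\ell$-weight $F^nA^{-h}$ \emph{inner} if $h(0,2k)=0$. The next lemma is proved in appendix~\ref{ApA}.

\begin{lemma}\label{B}
Every $\ell$-weight of $B$ has the form $FA^{-h}$ with $h\ge0$. The inner ones are the $FA^{-h_\pi}$ with $h_\pi(0,0)=1$, and each has multiplicity one.
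\end{lemma}

Call a function \emph{radial} if it depends only on $\|p\|$. If $h_\pi(0,0)=1$, then $h_\pi\le1$, and $h_\pi(r\ee_1)$ is nonincreasing in $r\ge0$. So a radial function of this kind is one of $\eta_1,\dots,\eta_k$. Each $\eta_x$ occurs, for $\pi=\{\min c_a=0,\ \max c_a<x\}$. We fix nonzero vectors $b_x\in B_{m_x}$. For a word $w\in\{1,\dots,k\}^n$ we put $b_w=b_{w_1}\ot\dots\ot b_{w_n}$.

Let $M=M_n$ be the top layer of $\tilde B^{\ot n}$. As a vector space it is $B^{\ot n}$. By \eqref{cop}, it is a $U_J$-module with $q$-character $\chi_q(B)^n$.

\begin{prop}\label{fac}
{\rm(i)} A product of $n$ $\ell$-weights of $B$ equals $m^\mu$ only if its factors are $m_{w_1},\dots,m_{w_n}$ for a word $w$ of content $\mu$. Thus $\dim M_{m^\mu}=n!/\mu!$, where $\mu!=\prod\mu_x!$.

{\rm(ii)} Every composition factor of $M$ is $L_J(m^\lambda)$ for a partition $\lambda$ of $n$ with at most $k$ parts.
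\end{prop}

\begin{proof}
The hexagon $\|p\|=r$ consists of the six sides $\{r\ee_a+t\ee_b:0\le t\le r\}$ with $a\ne b$. Call a function \emph{descending} if it is nonincreasing in $t$ on every side. The boxes over $r\ee_1+t\ee_2$ are $(r+d,t+d,d)$ with $d\ge0$, and similarly for the other sides. Hence every $h_\pi$ is descending. If a sum of descending functions is radial, then each summand is constant on each side, so it is radial. Since $m^\mu$ is inner, lemma~\ref{B} now gives (i).

Let $F^nA^{-h}$ be a dominant $\ell$-weight of $M$. Choose $(i,s)$ in the support of $h$ with $s$ maximal. The factor $Y_{i,s+1}^{-h(i,s)}$ must be canceled by $F^n$, so $s<2k$. The $\ell$-weight is therefore inner, and $h$ is descending.

Now let $L_J(F^nA^{-h})$ be a composition factor of $M$. We have $\bar F=F$, $\bar m_1=m_1$ and $\bar A_p=A_{-p}$. The reflection therefore fixes $\chi_q(M)$, and $L_J(F^nA^{-\bar h})$ is also a composition factor, where $\bar h(p)=h(-p)$. So both $h$ and $\bar h$ are descending. For $\{a,b,c\}=\{1,2,3\}$ one has
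\[
-(r\ee_a+t\ee_b)=r\ee_c+(r-t)\ee_b.
\]
Thus $h$ is also nondecreasing on every side, and it is radial. As in (i), $F^nA^{-h}=m^\lambda$ for some $\lambda$. By \eqref{mmu}, $\lambda$ is a partition.
\end{proof}

\section{Action of the symmetric group}\label{sym}

The \emph{depth} of a weight vector of $\tilde B$ is the height of the difference between the highest weight and its weight. The depth of $b_x$ is $\delta_x=3x(x-1)$. To a product of vectors of depths $d_1,\dots,d_n$ we assign the \emph{degree}
\begin{equation}\label{deg}
\sum_{j=1}^{n-1}(d_1+\dots+d_j).
\end{equation}
Among the words of a given content, the degree of $b_w$ is smallest only for the nondecreasing word and largest only for the nonincreasing word.

For $\mathbf z=(z_1,\dots,z_n)$ let $M(\mathbf z)$ be the top layer of $\tilde B(z_1)\ot\dots\ot\tilde B(z_n)$. Apply \eqref{cop} at each of the $n-1$ cuts of this product. It shows that a Cartan current acts as the product of the currents of the factors, plus terms which raise the degree.

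Call $\mathbf z$ \emph{generic} if $z_a/z_b\notin q^\ZZ$ for $a\ne b$. In that case the product of the shifted $\ell$-weights of $b_{w_1},\dots,b_{w_n}$ has multiplicity one. So there is a unique eigenvector of $U^0$ of the form
\[
\xi_w(\mathbf z)=b_w+\text{terms of higher degree}.
\]
Let $M'$ be the span of all vectors of degree higher than that of $b_w$. Take $H\in U^0$, and let $\theta(\mathbf z)$ be its eigenvalue on $b_w$ modulo $M'$. Whenever $H-\theta$ is invertible on $M'$,
\begin{equation}\label{xi}
\xi_w(\mathbf z)=b_w-\big((H-\theta)|_{M'}\big)^{-1}(H-\theta)\,b_w.
\end{equation}
Hence $\xi_w(\mathbf z)$ is rational. If $w$ is nonincreasing of content $\mu$, then at $\mathbf z=\mathbf1=(1,\dots,1)$ the $\ell$-weight $m^\mu$ does not occur in $M'$, by proposition~\ref{fac}(i). A suitable choice of $H$ then shows that this $\xi_w(\mathbf z)$ is regular at $\mathbf1$.

\subsection{R-matrix at coinciding spectral parameters}

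From now on $\check R(z)$ is the R-matrix of $\tilde B$ restricted to the top layer $B\ot B$, and $\check R_a$ acts in the factors $a,a+1$. Let $s_a$ be the corresponding transposition.

\begin{lemma}\label{f}
There are rational functions $f_{xy}(z)$, regular and nonzero at $z=1$, with $f_{11}=1$ and
\begin{equation}\label{Rxi}
\check R_a(z_a/z_{a+1})\,\xi_w(\mathbf z)=f_{w_aw_{a+1}}(z_a/z_{a+1})\ \xi_{s_aw}(s_a\mathbf z).
\end{equation}
\end{lemma}

\begin{proof}
The two vectors are proportional, since their $\ell$-weight has multiplicity one. To find the coefficient, treat the factors $a,a+1$ as one module and omit the term $j=a$ from \eqref{deg}. The operator $\check R_a$ preserves this coarser degree. The lowest component of $\xi_w$ for it is $b_{w_1}\ot\dots\ot\xi_{w_aw_{a+1}}\ot\dots\ot b_{w_n}$. So it suffices to consider $n=2$.

For $\mathbf z=(z,1)$, the factorization \eqref{gauss} turns \eqref{Rxi} into an equality of Laurent series
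\[
\cR^0(z)\cR^-(z)\,\xi_{xy}(z,1)=\gamma(m_1,m_1;z)f_{xy}(z)\ \cR^+(z)^{-1}P\,\xi_{yx}(1,z).
\]
The first tensor factor has depth at least $\delta_x$ on the left and at most $\delta_x$ on the right. Comparing the components of depth $\delta_x$, we get $f_{xy}=\gamma(m_x,m_y;z)/\gamma(m_1,m_1;z)$. Put $g_x=\eta_x-\eta_1$. By \eqref{gam},
\[
f_{xy}(z)=\prod_{p=(i,s)}\Psi_i^{m_y}(q^{-s}z^{-1})^{-g_x(p)}\ \Psi_i^{m_1}(q^{-s}z)^{g_y(p)}.
\]
Its order of vanishing at $z=1$ is $\sum_p\big(g_x(p)o_p(m_y)-g_y(p)o_p(m_1)\big)$. The functions $g_x$ are even under $p\mapsto-p$. The functions $o_p(m_y)$ are odd, by \eqref{ord} and \eqref{mmu}. So the order is zero.
\end{proof}

\begin{prop}\label{reg}
The operator $\check R(z)$ on $B\ot B$ is regular at $z=1$.
\end{prop}

\begin{proof}
Suppose it has a pole, with leading coefficient $N\ne0$. Then $N$ is a $U_J$-endomorphism of $M_2$ which kills $b_1\ot b_1$. Unitarity gives $N^2=0$. The image of $N$ contains a highest vector. By proposition~\ref{fac}, this vector lies in $N(E)$, where $E=(M_2)_{m_1m_2}$ is two-dimensional.

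The space $E$ is spanned by $b_2\ot b_1=\xi_{21}$ and a vector with leading term $b_1\ot b_2$. The coefficient of $b_1\ot b_2$ in $\check R(z)(b_2\ot b_1)$ is $f_{21}(z)$, which has no pole at $z=1$. Hence $N$ preserves the line $\CC\,b_2\ot b_1$. A nonzero nilpotent operator on a plane has only one invariant line, its image. So $b_2\ot b_1$ is a highest vector. But $x^+_{j,r}(b_2\ot b_1)=x^+_{j,r}b_2\ot b_1$ by \eqref{cop}, and $b_2$ is not a highest vector of the irreducible module $B$. This is a contradiction.
\end{proof}

By unitarity and the Yang--Baxter equation, the operators $\sigma_a=\check R_a(1)$ define an action of $\Sn$ on $M$. Letting $\mathbf z\to\mathbf1$ in the intertwining property, we see that this action commutes with $U_J$, with $U^0$ and with the transfer matrices of $U$.

\subsection{Decomposition of the tensor powers}

Let $\mathsf S^\lambda$ be the irreducible $\Sn$-module of shape $\lambda$. Let $\mathsf M^\mu$ be the permutation module on the words of content $\mu$. By Young's rule it contains $\mathsf S^\lambda$ with multiplicity $K_{\lambda\mu}$. Fix a primitive idempotent $e_\lambda\in\CC\Sn$ of type $\lambda$.

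\begin{prop}\label{perm}
All $\xi_w(\mathbf z)$ are regular at $\mathbf1$. The vectors $\xi_w=\xi_w(\mathbf1)$ of content $\mu$ form a basis of $M_{m^\mu}$, which $\Sn$ permutes up to nonzero scalars. As an $\Sn$-module, $M_{m^\mu}\cong\mathsf M^\mu$.
\end{prop}

\begin{proof}
Regularity holds for the nonincreasing word. It passes to all other words by lemma~\ref{f} and proposition~\ref{reg}. The $\xi_w$ have independent leading terms, so they form a basis by proposition~\ref{fac}(i). By \eqref{Rxi}, the module $M_{m^\mu}$ is induced from a character of the Young subgroup. On the transpositions of the $x$-th block this character equals $f_{xx}(1)=\pm1$.

Suppose $f_{xx}(1)=-1$, and take $n=k+1$. The sign component of $M$ contains $\xi_{x\dots x}$, so it is a nonzero $U_J$-submodule. By proposition~\ref{fac}(ii), it meets $M_{m^\lambda}$ for a partition $\lambda$ with at most $k$ parts. Then $\lambda_1\ge2$. Since $f_{11}=1$, Frobenius reciprocity shows that $M_{m^\lambda}$ does not contain the sign representation. This contradiction gives $f_{xx}(1)=1$ for all $x$.
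\end{proof}

\begin{prop}\label{SW}
As a module over $\Sn$ and $U_J$,
\[
M\cong\bigoplus_\lambda\mathsf S^\lambda\ot L_J(m^\lambda),
\]
where $\lambda$ runs over the partitions of $n$ with at most $k$ parts. One has $\dim(V_\lambda)_{m^\mu}=K_{\lambda\mu}$. There is an isomorphism $e_\lambda M\cong V_\lambda^J$ which preserves weights and commutes with the transfer matrices of $U$.
\end{prop}

\begin{proof}
By proposition~\ref{perm}, $\dim(e_\lambda M)_{m^\mu}=K_{\lambda\mu}$. So proposition~\ref{fac}(ii) gives $e_\lambda M=0$ if $\lambda$ has more than $k$ parts. Otherwise the composition factors of $e_\lambda M$ are of the form $L_J(m^\mu)$ with $\mu\le\lambda$ in the dominance order. For such $\mu$, the ratio $m^\mu/m^\lambda$ is a product of factors $A_p^{-1}$. Thus the top weight space of $e_\lambda M$ is a line $\CC v_\lambda$ of $\ell$-weight $m^\lambda$.

Let $S_n(\mu)\subset(M_n)_{m^\mu}$ be the common kernel of the $x^+_{j,r}$. It vanishes unless $\mu$ is a partition. Write $M_n=M_{n-1}\ot B$. For $\xi\in S_n(\mu)$, take its component with the largest depth in the last factor. By \eqref{cop} and proposition~\ref{fac}(i), this component lies in $S_{n-1}(\mu')\ot b_x$, where $\mu'$ is obtained by lowering $\mu_x$ by one. Therefore
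\[
\dim S_n(\mu)\le\sum_{\mu'}\dim S_{n-1}(\mu'),
\]
the sum being over the partitions obtained from $\mu$ by removing a box. By induction, $\dim S_n(\mu)\le\dim\mathsf S^\mu$. But $S_n(\mu)$ contains $\CC\Sn v_\mu\cong\mathsf S^\mu$, so it equals this space. It follows that $v_\lambda$ spans the only highest line of $e_\lambda M$. Hence $v_\lambda$ lies in every nonzero submodule of $e_\lambda M$.

The same estimate holds for the covectors of $\ell$-weight $m^\mu$ which vanish on the images of all $x^-_{j,r}$, $j\in J$. Here one writes $M_n=B\ot M_{n-1}$, takes the component with the largest depth in the first factor, and uses the first and third lines of \eqref{cop}. So, up to a scalar, the only such covector on $e_\lambda M$ is the coefficient of $v_\lambda$. Every nonzero quotient module carries such a covector. Hence $v_\lambda$ generates $e_\lambda M$, and $e_\lambda M$ is irreducible.

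Finally, $v_\lambda$ is a highest vector for $U$. The submodule $Uv_\lambda\subset\tilde B^{\ot n}$ has top layer $U_Jv_\lambda=e_\lambda M$. By \eqref{layer}, the quotient map $Uv_\lambda\to V_\lambda$ restricts to an isomorphism of the top layers. It is a map of $U$-modules, so it commutes with the transfer matrices.
\end{proof}

\section{Proof of the degeneracy theorem}\label{proof}

The shift \eqref{rho} preserves $M$. Since $\check R(1)$ commutes with $D\ot D$, we have
\[
\varrho\,\sigma_{a+1}=\sigma_a\,\varrho\quad(1\le a\le n-2),\qquad\varrho^2\sigma_1=\sigma_{n-1}\varrho^2.
\]
Together with the relations of $\Sn$, these are the defining relations of the extended affine symmetric group $\ZZ^n\rtimes\Sn$. Put $\omega=\sigma_1\cdots\sigma_{n-1}$. The standard generators of $\ZZ^n$ act by $\Theta_1=\omega\varrho$ and $\Theta_{a+1}=\sigma_a\Theta_a\sigma_a$. They commute, conjugation by $\Sn$ permutes them, and
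\begin{equation}\label{Th}
\Theta_1\cdots\Theta_j=\omega^j\varrho^j.
\end{equation}

Fix $\zeta$ and $\mu$, and consider the twists $t\zeta=(t\zeta_i)_{i\in I}$. Then $\varrho$ is polynomial in $t$. Let $\mathcal E$ be the $\CC[t]$-module of all $\xi(t)\in M[t]$ of weight $\nu$ such that
\[
T_W(u|t\zeta)\,\xi(t)=\Lambda_W^{m^\mu}(u|t\zeta)\,\xi(t)\qquad\text{for all }W.
\]
It is stable under $\Sn$ and $\varrho$, and it contains $v_\mu$, by lemma~\ref{T}. The quotient $M[t]/\mathcal E$ has no torsion. So $\mathcal E$ has a basis whose values are linearly independent at every $t\in\CC$. Let $E_t$ be the span of these values. Lemma~\ref{T}(ii) gives
\[
0\ne E_0\subset M_{m^\mu}.
\]

\begin{lemma}\label{full}
$E_0=M_{m^\mu}$.
\end{lemma}

\begin{proof}
We show that the $\Theta_a$ have at least $n!/\mu!$ distinct joint eigenvalues on $E_t$ for small $t\ne0$.

Let $\pr$ be the projection of $M$ onto the span of the $b_w$ of content $\mu$, along the other products of $\ell$-weight spaces of $B$. It commutes with $\varrho$. It is injective on $M_{m^\mu}$, because $\pr\xi_w$ is $b_w$ plus words of higher degree. Let $w^\circ$ be the nondecreasing word of content $\mu$, and put $N_j=\delta_{w^\circ_1}+\dots+\delta_{w^\circ_j}$. We have
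\begin{equation}\label{shift}
\varrho^jb_w=\kappa_{j,w}\ t^{\delta_{w_1}+\dots+\delta_{w_j}}\ b_{w_{j+1}\dots w_nw_1\dots w_j},\qquad\kappa_{j,w}\in\CC^\times.
\end{equation}
So $\pr\varrho^j\xi(t)$ is divisible by $t^{N_j}$ for every $\xi(t)\in\mathcal E$. Since $\pr$ is injective on $E_0$, the vector $\varrho^j\xi(t)$ is itself divisible by $t^{N_j}$. By \eqref{Th}, the operators
\[
Q_j=t^{-N_j}\,\Theta_1\cdots\Theta_j,\qquad1\le j\le n,
\]
preserve $\mathcal E$. In particular, they act on $E_0$.

For $\xi\in M_{m^\mu}$ let $\varphi(\xi)$ be the coefficient of $\xi_{w^\circ}$. It is also the coefficient of $b_{w^\circ}$ in $\pr\xi$, since $w^\circ$ has the least degree. The space $E_0$ is nonzero and $\Sn$-stable, so $\varphi|_{E_0}\ne0$ by proposition~\ref{perm}. We claim that $\varphi\circ Q_j$ is a nonzero multiple of $\varphi$ on $E_0$.

Let $\xi'\in E_0$ be the image of $\xi\in E_0$ under $t^{-N_j}\varrho^j$. By \eqref{shift}, $\pr\xi'$ involves only words whose last $j$ letters are a rearrangement of $w^\circ_1\dots w^\circ_j$. Among these, the word
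\[
w^*=w^\circ_{j+1}\dots w^\circ_n\,w^\circ_1\dots w^\circ_j
\]
has the least degree, and its coefficient is $\kappa_{j,w^\circ}\varphi(\xi)$. By the triangularity of $\pr$, this is also the coefficient of $\xi_{w^*}$ in $\xi'$. The operator $\omega^j$ permutes the lines $\CC\xi_w$ and takes $\CC\xi_{w^*}$ to $\CC\xi_{w^\circ}$. The claim follows.

Hence $Q_1\cdots Q_n$ has a nonzero eigenvalue on $E_0$. For small $t\ne0$ we can therefore choose a joint eigenvalue $(y_1,\dots,y_n)$ of the $\Theta_a$ on $E_t$ such that
\[
\prod_{j=1}^n\big(t^{-N_j}y_1\cdots y_j\big)
\]
stays bounded away from zero. The $j$-th factor is an eigenvalue of $Q_j$, so it is bounded above. Thus every factor is bounded both above and away from zero. Dividing consecutive factors, we find that $|y_a|$ has the exact order $|t|^{\delta_{w^\circ_a}}$. For small $t$ this gives $y_a\ne y_b$ whenever $w^\circ_a\ne w^\circ_b$.

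All permutations of $(y_1,\dots,y_n)$ are joint eigenvalues on $E_t$, and at least $n!/\mu!$ of them are distinct. So $\dim E_0=\dim E_t\ge n!/\mu!=\dim M_{m^\mu}$.
\end{proof}

We can now prove theorem~\ref{main}. The isomorphism class of the $\Sn$-module $E_t$ does not depend on $t$. By lemma~\ref{full} and proposition~\ref{perm}, $E_1\cong\mathsf M^\mu$. Hence $e_\lambda E_1$ has dimension $K_{\lambda\mu}$. It consists of eigenvectors of weight $\nu$ with the eigenvalues $\Lambda^{m^\mu}_W(u|\zeta)$. Proposition~\ref{SW} carries it into $V_\lambda$, which gives the lower bound for every twist.

The generalized eigenspace of weight $\nu$ in $V_\lambda$ is the common kernel of operators which are polynomial in $\zeta\in\CC^I$. By lemma~\ref{T}(ii), at $\zeta=0$ it equals $(V_\lambda)_{m^\mu}$ and has dimension $K_{\lambda\mu}$. So its dimension is at most $K_{\lambda\mu}$ on a dense Zariski open set. \qed

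\section{Small rank algebras and Yangians}\label{ex}

\subsection{Algebra $U_q(A^{(1)}_3)$}

For $k=2$ we have $B=L(Y_{0,-3}Y_{-1,0}Y_{1,0}Y_{0,3})$ and $B\ot B=V_{(2,0)}\oplus V_{(1,1)}$. The second summand is the Kirillov--Reshetikhin module $L(F)$. All Kostka numbers of $\mathfrak{gl}_2$ are 0 or 1, so we obtain no degeneracy in an irreducible module. However, $V_{(2,0)}$ and $V_{(1,1)}$ have a common joint eigenvalue for every twist. Thus a joint eigenvalue does not determine the irreducible module in which it occurs.

\subsection{Algebra $U_q(A^{(1)}_5)$}

The first counterexample is $k=3$, $\lambda=(2,1,0)$, $\mu=(1,1,1)$. With the usual labels $1,\dots,5$ of the nodes, the highest $\ell$-weight of $V_\lambda$ is
\[
Y_{1,-1}Y_{1,1}\cdot Y_{2,0}\cdot Y_{3,-5}^3Y_{3,-3}^2Y_{3,-1}Y_{3,1}Y_{3,3}^2Y_{3,5}^3\cdot Y_{4,0}\cdot Y_{5,-1}Y_{5,1}.
\]
The two eigenvectors lie below the highest vector by $3\alpha_1+4\alpha_2+4\alpha_3+4\alpha_4+3\alpha_5$. Their eigenvalue is that of the highest vector of $L(F^2)$.

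\subsection{Yangians}

Let $\mathfrak g$ be a simple Lie algebra whose diagram contains $J$. We normalize $\hbar$ so that the currents of $J$ generate $Y_\hbar(\mathfrak{sl}_{2k})$. Let $Y_{i,s}$ stand for the function $(2u-(s-1)\hbar)/(2u-(s+1)\hbar)$, and define $V_\lambda$ by \eqref{mx} as before.

\begin{thm}\label{yang}
Theorem~\ref{main} and corollary~\ref{cor} hold for the Yangian of $\mathfrak g$. For $\zeta=(1,\dots,1)$, all the eigenvectors in theorem~\ref{main} are singular vectors of $\mathfrak g$.
\end{thm}

\begin{proof}
Our proofs use only the facts quoted in sections~\ref{alg} and~\ref{pp}, and each has an additive counterpart. The formulas \eqref{cop} hold for the Yangian \cite{HZ}. The factorization \eqref{gauss}, with series in $z^{-1}$, is proved in \cite{GTLW}. Its diagonal factor satisfies
\[
\gamma(A_{i,s},m;z)=\Psi_i^m(s\hbar/2+z),\qquad\gamma(m,A_{i,s};z)=\Psi_i^m(s\hbar/2-z)^{-1}.
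\]
The rationality and unitarity of $\check R$ are due to Drinfeld \cite{Dr,GTLW}. The generating series of a transition by $A_{i,s}^{\pm1}$ is rational with its only pole at $s\hbar/2$, and this pole is simple between lines. Formula \eqref{KR} and the reflection property carry over by the equivalence of \cite{GTL}, which preserves $q$-characters. The proofs now apply with ratios of spectral parameters replaced by differences, $q^\ZZ$ by $\frac\hbar2\ZZ$, and the point $z=1$ by $z=0$.

For the last claim we use Drinfeld's expansion of $\log\cR(u)$. Its $u^{-1}$ term is a multiple of the Casimir tensor. Its $u^{-2}$ term is a multiple of $\sum_a\big(\mathsf J(x_a)\ot x_a-x_a\ot\mathsf J(x_a)\big)$, where $x_a$ is an orthonormal basis of $\mathfrak g$ and $\mathsf J(x_a)$ are the generators of degree one. The elements $x_a$ and $\mathsf J(x_a)$ are sums of commutators, so their traces vanish. Hence, for nontrivial $W$, the $u^{-2}$ coefficient of the periodic transfer matrix is a nonzero multiple of the Casimir element.

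On our eigenvectors the Casimir element therefore takes the same value as on the irreducible $\mathfrak g$-module of highest weight $\nu$. Its value is strictly larger on the modules of highest weight above $\nu$. So these vectors of weight $\nu$ are singular.
\end{proof}

\section*{Conclusion}

The perfect integrability conjecture fails for the quantum loop algebras and Yangians of type $A_5$ and of all types of rank at least six. It fails for every diagonal twist, and the dimensions of the joint eigenspaces are unbounded for each of these algebras. For Yangians it also fails on the singular vectors of the periodic chain.

Our counterexamples need a subdiagram $A_5$. We do not decide the conjecture for smaller algebras such as $\mathfrak{sl}_3$, $\mathfrak{sl}_4$ and $\mathfrak{sl}_5$.

\appendix

\section{Proof of lemma~\ref{B}}\label{ApA}

Here we work with $U_J$ and its own coproduct. Let $X=L_J(F_-)$ and $X'=L_J(F/F_-)=X(q^{2k})$. Let $v_\pi$ be an $\ell$-weight basis of $X$, and let $v'$ be the highest vector of $X'$. By \eqref{KR}, all $\ell$-weights of $X\ot X'$ have the form $FA^{-h}$ with $h\ge0$. Every $\ell$-weight of $X'$ other than the highest one contains $A_{0,2k}^{-1}$. So the inner $\ell$-weight spaces of $X\ot X'$ are the lines $\CC\,v_\pi\ot v'$.

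Let $\pi'=\pi\cup\{c\}$ be obtained by adding a box $c$ over $p=(i,s)$. Write $\epsilon_1,\epsilon_2,\epsilon_3$ for the standard basis of $\ZZ^3$. All boxes smaller than $c$ belong to $\pi$, and no larger box does. Therefore
\[
h_\pi(p+\ee_a)=\min(c+\epsilon_a),\qquad h_\pi(p-\ee_a)=1+\min(c-\epsilon_a),
\]
where $\min$ is the smallest coordinate. Since $o_p(F)=0$ for $\|p\|<k$, formulas \eqref{ord} and \eqref{expo} give
\[
o_p(FA^{-h_\pi})=\sum_{a=1}^3\big(h_\pi(p-\ee_a)-h_\pi(p+\ee_a)\big).
\]
This sum is 1 if the minimum of $c$ is attained once or twice, and 0 if it is attained three times. The last case means that $p=(0,0)$. Hence
\begin{equation}\label{op}
o_p(FA^{-h_\pi})=\begin{cases}1,&p\ne(0,0),\\0,&p=(0,0),\end{cases}
\qquad o_p(F_-A^{-h_\pi})=1\quad\text{if }p=(0,0).
\end{equation}

In either $X$ or $X\ot X'$, the matrix elements of $x^\pm_{i,r}$ between the lines of $\pi$ and $\pi'$ have the form $a^\pm q^{sr}$. No box over $p$ can be removed from $\pi$. Indeed, the only candidate is $c-(1,1,1)$, and if it exists it is smaller than the box $c-\epsilon_1\in\pi$. Now take the diagonal matrix element of
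\[
[x^+_{i,r},x^-_{i,0}]=\frac{\psi^+_{i,r}-\psi^-_{i,r}}{q-q^{-1}}
\]
on the line of $\pi$, and compare the terms with the exponential $q^{sr}$. On the left we obtain $a^+a^-$. On the right we obtain the contribution of the pole of $\Psi_i$ at $q^{-s}$. So $a^+a^-\ne0$ exactly when this pole is present.

By \eqref{op}, both transitions are nonzero in $X\ot X'$ if $p\ne(0,0)$. If $p=(0,0)$, then $a^+\ne0$ in $X$. By \eqref{cop}, $a^+$ has the same value in $X\ot X'$. There $a^+a^-=0$, so $a^-=0$. Thus, between inner lines of $X\ot X'$, the lowering operators never add a box over the origin. They also never take an $\ell$-weight which is not inner to an inner one.

Let $G_0\subset G_1$ be the submodules of $X\ot X'$ generated by the lines of the empty partition and of the one-box partition. By the triangular decomposition, the only inner $\ell$-weight of $G_0$ is $F$, and those of $G_1$ satisfy $h_\pi(0,0)\le1$. The quotient $G_1/G_0$ is generated by a highest vector of $\ell$-weight $m_1$, so $B$ is its irreducible quotient.

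Every $\pi$ with $h_\pi(0,0)=1$ is reached from the one-box partition by adding boxes away from the origin. All these transitions are nonzero in both directions. So $v_\pi\ot v'$ lies in $G_1$ and generates it. Its image in $B$ is therefore nonzero. \qed

\end{document}
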